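\documentclass{PoS}

\title{Leading-order hadronic vacuum polarization from the muon-pair line shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Hadronic vacuum polarization from the muon-pair line shape}


\abstract{The dispersive evaluation of the leading-order hadronic contribution to the muon magnetic anomaly is limited by conflicting hadronic cross sections around the $\rho$ resonance. We derive a sum rule which replaces the hadronic cross section, in any chosen energy range, by the shape of the $e^+e^-\to\mu^+\mu^-$ cross section in that range. No hadronic model is needed and the normalization of the muon data cancels. At lowest order in $\alpha$, no measurement of the shape of the running coupling can have a smaller error amplification. For the range $0.60-0.98$\,GeV the amplification is at least 32 times smaller than in any model-independent analysis of space-like data in the MUonE range, and $1.1\times10^8$ muon pairs give a statistical error of $2\times10^{-10}$. Existing KLOE-2 data allow only a coarse check and do not improve on the best present value.}

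\begin{document}

\section{Introduction}

The muon anomaly $a_\mu\equiv(g_\mu-2)/2$ provides one of the sharpest tests of the Standard Model (SM). It is now measured to $\pm1.45$~\cite{fnal,wp25} (contributions to $a_\mu$ are quoted in units of $10^{-10}$). In the prediction
\begin{equation}
a_\mu^{\rm SM}=a_\mu^{\rm QED}+a_\mu^{\rm weak}+a_\mu^{\rm had}\,,
\end{equation}
the first two terms are known to $\pm0.02$ and $\pm0.04$~\cite{wp25}. The test is limited by the leading-order (LO) vacuum polarization part of the third~\cite{disp},
\begin{equation}
a_\mu^{\rm had,\,LO}=\frac13\left(\frac{\alpha}{\pi}\right)^2\int ds\,\frac{K(s)}{s}R(s)\,,\qquad
\frac{K(s)}{s}=\left\langle\frac1s-\frac1{s-t}\right\rangle .
\label{eq:disp}
\end{equation}
Here $R$ is the bare hadronic cross section in units of the point-like muon-pair one, and with $m$ the muon mass we write
\begin{equation}
\langle f\rangle\equiv\int_0^1dx\,(1-x)f(t)\,,\qquad t=-\frac{m^2x^2}{1-x}\,.
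\end{equation}

The 2013 review by Zhang~\cite{zhang} gave $692.3\pm4.2$ from $e^+e^-$ data and $703.0\pm4.4$ with $\tau$ data. It identified the disagreement among the $\pi\pi$ data sets as an obstacle to further progress, and six years later the $e^+e^-$ result was still $694.0\pm4.0$~\cite{dhmz19}. The disagreement has since grown. Between 0.6 and 0.975\,GeV, CMD-3~\cite{cmd3} and KLOE~\cite{kloe} differ by about 20 units, or $5.1\,\sigma$~\cite{dhlmz}, and the latest BaBar result~\cite{babar26} lies close to CMD-3. The 2025 White Paper quotes no $e^+e^-$ average and adopts the lattice value $713.2\pm6.1$~\cite{wp25} (see also~\cite{etmc}). The most precise current result, $715.1\pm3.4$, is also dominated by lattice input~\cite{bmw}.

The leading proposal for a measurement which avoids hadronic final states uses the running of $\alpha$ at space-like momenta~\cite{spacelike}. It is pursued by MUonE, which must control the shape of the $\mu e$ cross section at about $10^{-5}$~\cite{muone}. The time-like running is visible in muon-pair production~\cite{augustin}, and the idea of a direct measurement with lepton pairs at low-energy colliders is not new~\cite{fedotovich}. KLOE-2 has measured $|\alpha(s)|^2$ across the $\rho$, and extracted the real part of the vacuum polarization with the help of pion data~\cite{kloe2}. Muon-pair data have also been considered as a test of predictions built from hadronic cross sections~\cite{sauli,dong}. We know of no earlier formula which goes, without a model, from the muon-pair line shape to $a_\mu^{\rm had,\,LO}$.

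We derive such a formula below, prove that it is optimal, and discuss what its use would require. The tools are classical. They are the modulus representation known from the pion form factor~\cite{modulus}, the solution of a mixed boundary problem~\cite{musk}, and the two-point argument of minimax estimation~\cite{donoho}. The advance is one of method. We do not obtain a more precise number than Ref.~\cite{bmw}, since muon data of the required quality do not yet exist.

\section{New development}

We establish three results for an energy window $I=[s_1,s_2]$ and then apply the first to data:
\begin{enumerate}
\item An exact sum rule, Eq.\,(\ref{eq:sum}), in which the muon-pair line shape replaces $R$ on $I$;
\item A bound, Eq.\,(\ref{eq:stab}), which shows to all orders in the vacuum polarization that this shape and $R$ outside $I$ determine $a_\mu^{\rm had,\,LO}$ uniquely and stably;
\item The error amplification of the sum rule, Eq.\,(\ref{eq:C}), with a proof that it is the smallest possible and a much larger lower bound, Eq.\,(\ref{eq:sl}), for space-like measurements.
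\end{enumerate}

The running coupling is $\alpha(z)=\alpha/Z(z)$, with
\begin{equation}
Z(z)=1+\frac{\alpha}{3\pi}\int ds\,\big[R_{\rm lep}(s)+R(s)\big]\left(\frac1{s-z}-\frac1s\right).
\label{eq:Z}
\end{equation}
We take $R$ and its leptonic counterpart $R_{\rm lep}$ to be non-negative, bounded, and zero below a positive threshold. The integral is cut off far above all energies of interest but below the Landau pole. Then $Z$ has a positive imaginary part in the upper half-plane, is positive on the real axis below threshold, and equals one at $z=0$. Any analytic function with these three properties obeys~\cite{ad}
\begin{equation}
\ln Z(z)=\frac1\pi\int ds\,\arg Z(s+i0)\left(\frac1{s-z}-\frac1s\right),\qquad 0\le\arg Z\le\pi\,.
\label{eq:exp}
\end{equation}

Once all other radiative corrections are removed, as in Ref.~\cite{kloe2}, the muon-pair cross section $\sigma_{\mu\mu}$ is the Born cross section divided by $|Z(s+i0)|^2$. We compare it with the prediction of a reference spectrum $R_{\rm ref}$, for which Eq.\,(\ref{eq:disp}) gives $a_\mu^{\rm ref}$. The reference may be an existing compilation, or zero. Define
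\begin{equation}
d=Z_{\rm ref}-Z\,,\quad h=\ln\frac{Z_{\rm ref}}{Z}\,,\quad
L=\ln\frac{\sigma_{\mu\mu}}{\sigma_{\mu\mu}^{\rm ref}}=2\,{\rm Re}\,h\,,\quad
D=\frac3\alpha\left(\arg Z-\arg Z_{\rm ref}\right).
\end{equation}
Equations (\ref{eq:disp}) and (\ref{eq:Z}) give $a_\mu^{\rm had,\,LO}-a_\mu^{\rm ref}=(\alpha/\pi)\langle d\rangle$. To lowest order in $\alpha$, $h=d$ and $D=R-R_{\rm ref}$.

Let $q(z)=\sqrt{(z-s_1)(z-s_2)}$, cut along $I$ and with $q\sim z$ at infinity, so that $q$ is negative below the window. Put
\begin{equation}
G(s)=\left\langle\frac{|q(t)|}{s-t}-\frac{|q(0)|}{s}\right\rangle,\qquad W(s)=\frac{G(s)}{\pi|q(s)|}\,.
\end{equation}
The first result is that $\int_IW\,ds=0$ and
\begin{equation}
a_\mu^{\rm had,\,LO}-a_\mu^{\rm ref}=\frac{\alpha}{2\pi}\int_Ids\,W(s)L(s)
+\frac13\left(\frac\alpha\pi\right)^2\int_{s\notin I}ds\,\frac{G(s)}{q(s)}D(s)-\eta\,,
\label{eq:sum}
\end{equation}
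where $\eta=(\alpha/\pi)\langle h-d\rangle$ is of order $\alpha^3$. Since $W$ integrates to zero, a constant factor in $\sigma_{\mu\mu}$ has no effect. For $R_{\rm ref}=0$, the leading term of $\eta$ is half of the known higher-order contribution with two vacuum polarization insertions~\cite{kurz}, about 5.5. For a realistic reference it is of order 1\% of the shift being measured.

To prove Eq.\,(\ref{eq:sum}), fix $t\le0$. The function $F_t(z)=[1-q(t)/q(z)]/(z-t)$ is regular at $z=t$, analytic off $I$, and behaves as $1/z$ at infinity. As $q=i|q|$ on the upper edge of $I$, Cauchy's theorem gives
\begin{equation}
F_t(z)=\int_I\frac{ds\,P_t(s)}{z-s}\,,\qquad P_t(s)=\frac{|q(t)|}{\pi|q(s)|(s-t)}\,,\qquad\int_IP_t\,ds=1\,.
\end{equation}
Thus $W=\langle P_t-P_0\rangle$ integrates to zero. On the real axis ${\rm Re}\,F_t(s)$ equals $1/(s-t)$ inside $I$ and $[1+|q(t)|/q(s)]/(s-t)$ outside. By Eq.\,(\ref{eq:exp}),
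\begin{equation}
h(z)=-\frac{\alpha}{3\pi}\int ds\,D(s)\left(\frac1{s-z}-\frac1s\right).
\end{equation}
We integrate the real part of this equation against $P_t$. The two integrations may be exchanged by the theorem of M.~Riesz on Hilbert transforms~\cite{titch}, because $P_t\in L^p$ for $1<p<2$ and $D$ is bounded with compact support. This yields
\begin{equation}
\frac12\int_Ids\,P_t(s)L(s)=h(t)-\frac{\alpha}{3\pi}\int_{s\notin I}ds\,\frac{|q(t)|\,D(s)}{q(s)(s-t)}\,.
\end{equation}
Subtracting the same identity at $t=0$, where $h$ vanishes, and applying $(\alpha/\pi)\langle\cdots\rangle$ gives Eq.\,(\ref{eq:sum}).

The proof also covers $I=[4m^2,\infty)$, with $q(z)=-\sqrt{4m^2-z}$. Below $4m^2$ the only hadronic channel is $\pi^0\gamma$ and $D$ is of order $\alpha$. Choosing $R_{\rm ref}=0$, we get the whole contribution from muon pairs:
\begin{eqnarray}
a_\mu^{\rm had,\,LO}\!\!&=&\!\!\frac{\alpha}{2\pi}\int_{4m^2}^\infty ds\,W(s)\ln\frac{\sigma_{\mu\mu}(s)}{\sigma_{\mu\mu}^{\rm lep}(s)}+{\cal O}(\alpha^3)\,,\label{eq:full}\\
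W(s)\!\!&=&\!\!\frac{2}{\pi m\beta\sqrt s}\left[\frac{10}{3}-\frac{s}{m^2}-\frac{m^2}{2s}
+\frac{\xi^{5/2}\arctan\xi^{-1/2}+\xi^{-3/2}\arctan\xi^{1/2}}{1+\xi}\right].\nonumber
\end{eqnarray}
Here $\sigma_{\mu\mu}^{\rm lep}$ contains leptonic vacuum polarization only, $\beta=\sqrt{1-4m^2/s}$ and $\xi=(1-\beta)/(1+\beta)$. The closed form follows by partial fractions after the substitution $1-x=y^2$, which gives
\begin{equation}
\left\langle\frac{|q(t)|}{s-t}\right\rangle=\frac2m\int_0^1\frac{y^4(1+y^2)\,dy}{(y^2+\xi)(y^2+1/\xi)}\,.
\end{equation}

The second result concerns the higher orders. The terms $\eta$ and $D$ in Eq.\,(\ref{eq:sum}) retain a weak dependence on $R$ inside the window, and we show that this hides no ambiguity. Let $I$ be finite, and suppose that $R=R_{\rm ref}$ outside $I$. Suppose also that on $I$ both $|Z-1|$ and $|Z_{\rm ref}-1|$ are at most $\zeta<1$, and that $|L-c|\le\varepsilon$ for some constant $c$. Then
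\begin{equation}
\big|a_\mu^{\rm had,\,LO}-a_\mu^{\rm ref}\big|\le(1+\zeta)\,\frac{\alpha J}{4\pi}\,\varepsilon\,,\qquad J\equiv\int_Ids\,\frac{K(s)}{s}\,.
\label{eq:stab}
\end{equation}
Moreover, $\varepsilon=0$ implies $R=R_{\rm ref}$ on $I$. In the $\rho-\omega$ region one may take $\zeta=0.1$.

For the proof, write $h=Md$ with $M=\int_0^1d\tau\,[(1-\tau)Z+\tau Z_{\rm ref}]^{-1}$. The image of the disc $|w-1|\le\zeta$ under $1/w$ is again a disc, hence convex. On $I$ we therefore have
\begin{equation}
{\rm Re}\,M\ge\frac1{1+\zeta}\,,\qquad|\arg M|\le\psi\equiv\arcsin\zeta<\frac\pi2\,.
\label{eq:M}
\end{equation}
The function $1/M$ has the three properties needed for Eq.\,(\ref{eq:exp}). Splitting its phase integral into the parts inside and outside $I$ gives $1/M=\Omega_{\rm in}\Omega_{\rm out}$. Here $\Omega_{\rm out}$ is positive on $I$, while $\Omega_{\rm in}$ is analytic off $I$ with $|\arg\Omega_{\rm in}|\le\psi$.

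The complement of $I$, including infinity, is conformally a disc, and $P_t\,ds$ is its harmonic measure at $t$, summed over the two edges. An analytic function with bounded imaginary part, such as $d$, belongs to every Hardy class $H^p$ with $p<\infty$. One with argument bounded by $\psi$, such as $1/\Omega_{\rm in}$, belongs to $H^p$ for $p<\pi/(2\psi)$~\cite{duren}. Hence $d/\Omega_{\rm in}=h\,\Omega_{\rm out}$ and $1/\Omega_{\rm in}=M\Omega_{\rm out}$ are both in $H^1$ and obey Poisson's formula:
\begin{equation}
\frac{d(t)}{\Omega_{\rm in}(t)}=\frac12\int_IP_t\,\Omega_{\rm out}L\,ds\,,\qquad
\frac1{\Omega_{\rm in}(t)}=\int_IP_t\,\Omega_{\rm out}\,{\rm Re}\,M\,ds\,.
\end{equation}
Let $n_t=\int_IP_t\,\Omega_{\rm out}\,ds$, so that $p_t=P_t\,\Omega_{\rm out}/n_t$ is a probability density. The second identity and Eq.\,(\ref{eq:M}) give $\Omega_{\rm in}(t)\,n_t\le1+\zeta$. The first gives $\int_Ip_0L\,ds=0$, because $d(0)=0$. Consequently
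\begin{equation}
|d(t)|\le\frac{1+\zeta}{2}\left|\int_I(p_t-p_0)(L-c)\,ds\right|\le\frac{1+\zeta}{2}\,\varepsilon\int_I|p_t-p_0|\,ds\,.
\end{equation}
The ratio $p_t/p_0$ is proportional to $s/(s-t)$, so its logarithm ranges over an interval of length
\begin{equation}
\Delta_t=\int_Ids\left(\frac1s-\frac1{s-t}\right),\qquad\langle\Delta_t\rangle=J\,.
\end{equation}
Join the two densities by the normalized family $p^{(\tau)}\propto p_0(p_t/p_0)^\tau$, $0\le\tau\le1$. The integral $\int_I|\partial_\tau p^{(\tau)}|\,ds$ is the mean absolute deviation of $\ln(p_t/p_0)$ under $p^{(\tau)}$, which is at most $\Delta_t/2$. Thus $\int_I|p_t-p_0|\,ds\le\Delta_t/2$ and $|d(t)|\le(1+\zeta)\varepsilon\Delta_t/4$, from which Eq.\,(\ref{eq:stab}) follows. If $\varepsilon=0$, then $d$ vanishes for all $t<0$ and hence identically.

The third result gives the sharp constant. From here on we work to lowest order in $\alpha$, where $L=2\,{\rm Re}\,d$, and regard $R$ as known outside $I$. Suppose that $L$ is measured up to an unknown constant, with errors of arbitrary shape bounded by $\varepsilon$. The error of Eq.\,(\ref{eq:sum}) is then at most $C\varepsilon$, where $C=(\alpha/2\pi)\int_I|W|\,ds$. If instead $N$ events are collected with density $n(s)\propto|W(s)|$, its variance at large $N$ is $(\alpha/2\pi)^2\int_IW^2/n\;ds=C^2/N$. We call $C$ the error factor. With $u_t=\sqrt{(s_1-t)/(s_2-t)}$, it satisfies
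\begin{equation}
\frac{2\sqrt{u_0}}{1+u_0}\,\frac{\alpha J}{2\pi^2}\le C\le\frac{\alpha J}{2\pi^2}\,.
\label{eq:C}
\end{equation}

To see this, put $v=\sqrt{(s-s_1)/(s_2-s)}$. Differentiation shows that $\int_{s_1}^sP_t=(2/\pi)\arctan(v/u_t)$, and therefore
\begin{equation}
\int_{s_1}^sds'\,W(s')=-\frac1\pi\left\langle\int_{u_0}^{u_t}\frac{du}{u}\,\frac{2uv}{u^2+v^2}\right\rangle,\qquad
\left\langle\int_{u_0}^{u_t}\frac{du}{u}\right\rangle=\frac{\langle\Delta_t\rangle}{2}=\frac J2\,.
\label{eq:cum}
\end{equation}
As $s$ crosses $I$, the factor $2uv/(u^2+v^2)$ rises from 0 to 1 and returns to 0, so $\int_I|W|\,ds\le J/\pi$. Conversely, $\int_I|W|\,ds$ is at least twice the modulus of the left-hand side at $v=\sqrt{u_0}$. There the factor is at least $2\sqrt{u_0}/(1+u_0)$ for all $u_0\le u\le1$. This proves Eq.\,(\ref{eq:C}).

For the window $0.60-0.98$\,GeV one finds $J=5.61\times10^{-3}$, so $C$ lies between $2.01\times10^{-6}$ and $2.08\times10^{-6}$. A shape error of $10^{-4}$ costs at most as much as a uniform error of 0.021 on $R$, whose weighted mean in the window is about 4. For Eq.\,(\ref{eq:full}), $J=3/4-\ln2$ and $C\le2.11\times10^{-5}$.

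No other choice of momenta or of estimator, linear or not, has a smaller error factor. Suppose that a small change $\delta R$ on $I$ shifts $a_\mu^{\rm had,\,LO}$ by $\delta a$, while $L$ stays within $\pm\varepsilon$ of a constant at all measured momenta. The two spectra $R_{\rm ref}\pm\delta R$ are then compatible with the same data, so every estimator errs by at least $|\delta a|$ for one of them. In the family $R_{\rm ref}+\tau\,\delta R$, with the constant absorbed in the normalization, $N$ events carry a Fisher information on $\tau$ of at most $N\varepsilon^2$. By the Cram\'er--Rao inequality, an unbiased estimator has a standard deviation of at least $|\delta a|/(\varepsilon\sqrt N)$. In both senses, $|\delta a|/\varepsilon$ is a lower bound on the error factor.

Now take a real polynomial $g$ with $|g|\le1$ on $I$. Let $f$ be the bounded function which is analytic off $I$, real on the rest of the real axis, and has ${\rm Re}\,f=g$ on both edges of $I$. Then $d=\varepsilon[f-f(0)]/2$ is generated by the bounded change $\delta R=-(3/\alpha)\,{\rm Im}\,d(s+i0)$, supported on $I$. For small $\varepsilon$ the spectra stay positive, provided that $R_{\rm ref}$ is bounded away from zero on $I$. By the maximum principle $|{\rm Re}\,f|\le1$ at \emph{all} time-like and space-like momenta, so $L$ is everywhere within $\pm\varepsilon$ of a constant. The sum rule gives $\delta a/\varepsilon=(\alpha/2\pi)\int_IWg\,ds$, which tends to $C$ as $g$ tends to the sign of $W$. Hence $C$ is optimal.

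The same argument limits a space-like experiment covering $-Q^2\le t\le0$. For $\delta R\ge0$, $L(t)$ lies between 0 and $2d(-Q^2)$, so we may take $\varepsilon=d(-Q^2)$. Equations (\ref{eq:disp}) and (\ref{eq:Z}) then give
\begin{equation}
C_{\rm space}\ge\frac{\alpha}{\pi}\,\frac{\int_Id\nu(s)\,K(s)\,(1+s/Q^2)}{\int_Id\nu(s)}\,,\qquad d\nu(s)=\frac{\delta R(s)\,ds}{s\,(s+Q^2)}\,.
\label{eq:sl}
\end{equation}
If the shape of $R$ is free, $\delta R$ can be concentrated at $s_1$. Suppose instead that the shape is known and only one normalization is fitted, for instance that of the $\pi\pi$ channel in the window. The ratio of integrals is then still at least $K(s_2)+s_1K(s_1)/Q^2$, because $K$ decreases and $sK$ increases.

For our window $K(s_1)=8.61\times10^{-3}$ and $K(s_2)=3.53\times10^{-3}$, and a 160\,GeV muon beam reaches $Q^2=0.153\,{\rm GeV}^2$. Table~\ref{tab:C} shows the outcome. The sum rule tolerates shape errors at least 32 times larger than any model-independent analysis in the MUonE range, and needs at least 1000 times fewer events. Against a one-parameter space-like fit the factors are still 26 and 700. The $1.1\times10^8$ muon pairs correspond to a scan of about $0.8\,{\rm fb}^{-1}$ before acceptance losses.

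\begin{table}[htb]
\begin{center}
\begin{tabular}{lrrr}
Measurement & Error factor & Shape tolerance & Events\\\hline
Muon pairs, Eq.\,(\ref{eq:sum}) & $2.1\times10^{-6}$ & $9.6\times10^{-5}$ & $1.1\times10^{8}$\\
Space-like, unlimited range & $\ge2.0\times10^{-5}$ & $\le1.0\times10^{-5}$ & $\ge1.0\times10^{10}$\\
MUonE range & $\ge6.7\times10^{-5}$ & $\le3.0\times10^{-6}$ & $\ge1.1\times10^{11}$\\
MUonE range, one parameter & $\ge5.5\times10^{-5}$ & $\le3.7\times10^{-6}$ & $\ge7.6\times10^{10}$\\\hline
\end{tabular}
\caption{Error factors for the contribution of $0.60-0.98$\,GeV, with $R$ known elsewhere in all four cases. The last two columns each correspond to an error of $2\times10^{-10}$ on $a_\mu^{\rm had,\,LO}$.}
\label{tab:C}
\end{center}
\end{table}

As an illustration, we apply Eq.\,(\ref{eq:sum}) with $R_{\rm ref}=0$ to the 38 values of $|\alpha(s)/\alpha|^2$ in Table~2 of Ref.~\cite{kloe2}, which cover this window. We treat $L$ as constant in each bin. To better than 1\%, $u$ in Eq.\,(\ref{eq:cum}) may be replaced by its weighted geometric mean $\bar u=0.626$. The muon-pair term is then $(\alpha J/2\pi^2)\sum_iw_iL_i$, where $w_i$ is the decrease of $\bar uv/(\bar u^2+v^2)$ across bin $i$. The partial sums in Table~\ref{tab:kloe} add up to $13.41\times10^{-3}$, of which leptonic running accounts for $1.24\times10^{-3}$. We obtain
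\begin{equation}
\frac{\alpha}{2\pi}\int_Ids\,W(s)L(s)=252\pm51_{\rm stat}\pm67_{\rm syst}\,.
\end{equation}
Both errors treat the bins as uncorrelated. The systematic error would be 16 for full correlation and about 230 for the least favourable one.

\begin{table}[htb]
\begin{center}
\begin{tabular}{crr}
$\sqrt s$ (GeV) & $\sum w_i$ & $10^3\sum w_i\ln|\alpha(s_i)/\alpha|^2$\\\hline
$0.60-0.61$ & $-0.2177$ & $-3.24$\\
$0.61-0.65$ & $-0.2023$ & $-1.26$\\
$0.65-0.73$ & $-0.0799$ & $-0.87$\\
$0.73-0.85$ & $0.0965$ & $4.20$\\
$0.85-0.94$ & $0.1767$ & $7.38$\\
$0.94-0.98$ & $0.2267$ & $7.20$\\\hline
\end{tabular}
\caption{Weights and partial sums for the KLOE-2 muon-pair data~\cite{kloe2}.}
\label{tab:kloe}
\end{center}
\end{table}

Outside the window, the usual kernel is multiplied by
\begin{equation}
\lambda(s)=\frac{s\,G(s)}{q(s)K(s)}=\frac{b\,s-\sqrt{s_1s_2}}{q(s)}\,,
\end{equation}
where $b\simeq1.11$ is the mean of $(|q(t)|-|q(0)|)/|t|$, weighted with the integrand of $K(s)$. Table~\ref{tab:out} gives a rough estimate of this term, to which we assign $\pm15$ for the crude averaging. Neglecting $\eta$ and $D-R$, which are effects of order 1\%, we find
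\begin{equation}
a_\mu^{\rm had,\,LO}\simeq660\pm51_{\rm stat}\pm67_{\rm syst}\pm15_{\rm outside}\,.
\end{equation}
This value uses no hadronic cross section in a range which supplies about 60\% of the integral. It agrees with the evaluations quoted in the Introduction and is far too coarse to choose among them.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lrrr}
Source & Contribution to Eq.\,(\ref{eq:disp}) & Mean $\lambda$ & Product\\\hline
$\pi^+\pi^-$ below 0.6\,GeV & 110 & 1.4 & 154\\
$\pi^+\pi^-$ above 0.98\,GeV & 12 & 2.6 & 31\\
$K\overline K$ & 36 & 2.35 & 85\\
$3\pi$ and radiative modes above 0.98\,GeV & 9 & 2.2 & 20\\
Other channels below 1.8\,GeV & 40 & 1.3 & 52\\
All channels above 1.8\,GeV & 58 & 1.13 & 66\\\hline
Sum & 265 & & 408\\\hline
\end{tabular}
\caption{Estimate of the outside term, based on the channel totals of Ref.~\cite{dhmz19}. The splits at 0.98\,GeV and the means of $\lambda$ are approximations from the known line shapes and do not come from an integration of the data.}
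\label{tab:out}
\end{center}
\end{table}

\section{Open issues}

The main open question is experimental. Only a constant factor cancels in Eq.\,(\ref{eq:sum}). The energy dependence of the efficiency, of the radiative corrections and, in a scan, of the luminosity must be controlled at the $10^{-4}$ level. Pion pairs outnumber muon pairs about ninefold at the $\rho$ peak, so their misidentification rate must be known to about $2\times10^{-5}$. We have not shown that a detector can achieve this. Table~\ref{tab:C} compares the information content of the measurements and says nothing about their cost; a fixed-target experiment collects events much faster than a collider.

A linear drift of the efficiency can be removed exactly. Since $\int_I(s-t)P_t\,ds=|q(t)|$, the response of the weight to such a drift is
\begin{equation}
S=\int_Ids\,s\,W(s)=\big\langle|q(t)|+t-|q(0)|\big\rangle\,.
\end{equation}
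Take a wider window, with response $S'$ and error factor $C'$, and add the two sum rules with coefficients $S'/(S'-S)$ and $-S/(S'-S)$. The combination is exact, is insensitive to any term $c_0+c_1s$ in $L$, and has an error factor of at most $(S'C+SC')/(S'-S)$. With $0.4-1.4$\,GeV as the wider window, $S\simeq4.0\times10^{-4}\,{\rm GeV}^2$, $S'\simeq2.8\times10^{-3}\,{\rm GeV}^2$ and $C'\le6.5\times10^{-6}$. The error factor then rises only to about $3.5\times10^{-6}$.

The other issue is the greater weight of the hadronic data just outside the window. The factor $\lambda$ is 1.1 at 0.5\,GeV, 2.4 at the $\phi$ and 1.2 at 1.6\,GeV, and it has integrable singularities at the two edges. These can be smoothed by averaging Eq.\,(\ref{eq:sum}) over $s_1$ and $s_2$, which keeps it exact. Scaling the uncertainties of Ref.~\cite{dhmz19} by the factors of Table~\ref{tab:out} suggests an error of 2.5 to 3 from the outside term. This is only an indication, and a proper figure needs the full covariance matrices.

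\section{Summary and perspectives}

In any energy range, the hadronic cross section in the dispersion integral for $a_\mu^{\rm had,\,LO}$ can be replaced by the logarithm of the muon-pair cross section, with a known weight which integrates to zero. The replacement is stable to all orders in the vacuum polarization, and at lowest order its error amplification is the smallest possible. For the $\rho$ region it improves on any model-independent space-like determination by a factor of at least 9, and by at least 32 in the MUonE range.

The KLOE-2 muon data agree with the sum rule but do not yield a competitive value. About $3\times10^7$ suitably distributed muon pairs would give a statistical error of 4, one fifth of the difference between KLOE and CMD-3. With the shape controlled at $10^{-4}$, a scan at VEPP-2000 or a large radiative-return sample could thus test the normalization of the $\pi\pi$ channel independently of pion detection efficiencies, of isospin corrections and of lattice QCD.

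\end{document}
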